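\documentclass{elsart}
\usepackage{amsmath,bm}

\begin{document}

\begin{frontmatter}

\title{An Upper Bound on Solar Neutrino Flux Modulation by r Modes and its Implications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Although 22 years of Super-Kamiokande data exclude a persistent periodic
variation of the solar neutrino flux above 5.1\%, they do not settle whether the
7\% modulation at 9.43 y$^{-1}$ reported for 1996--2001 was a real transient.
That signal, and a companion at 43.72 y$^{-1}$, were attributed to spin-flavor
precession into a sterile neutrino in a magnetic field moved by the $\ell=m=2$
r mode. We derive an upper bound on any modulation produced in this way. It
holds to all orders in the magnetic moment, for any number of sterile states,
and without a choice of field profile. With the helioseismic limit on the mode,
a moment of $10^{-12}\mu_B$ and fields up to 300 kG, the amplitude of a steady
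sinusoid at either frequency is at most $0.33\%+0.24\%\,(D/{\rm kG})$ in the
proposed model. Here $D$ is the mean variation of the field over 8 km, which we
estimate to be below 0.7 kG. The resulting ceiling, 0.5\%, is a tenth of the
experimental limit and excludes the proposed explanation of the two peaks. A
second bound, which needs only the magnetic energy and holds at every frequency,
disfavors the explanation of the third reported peak but does not exclude it.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Measurements by Super-Kamiokande from 1996 to 2018 show no significant
periodicity in the $^8$B neutrino flux other than that due to the Earth's orbit
\cite{SK24}. The first five years, however, contain a feature that is still under
discussion \cite{Ren}. Caldwell and Sturrock \cite{CS} found in those data a
modulation of amplitude 7\% at 9.43 y$^{-1}$ (peak A, power 11.51), with further
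peaks at 43.72 y$^{-1}$ (B, power 9.83) and 39.28 y$^{-1}$ (C, power 8.91). They
proposed that Resonant-Spin-Flavor-Precession (RSFP) \cite{RSFP} in the
convection zone converts part of the flux to a sterile state, with
$\Delta m^2\sim10^{-8}$ eV$^2$. Peak C was identified with the third harmonic of
solar rotation. Peaks A and B were identified with the action of the $\ell=m=2$
r mode on a magnetic structure that rotates with the Sun.

Since the field changes from one solar cycle to the next, later null results
cannot by themselves refute this proposal. Nor can calculations for particular
field profiles, since the true profile is unknown. What is needed is a bound on
the amplitude that covers all profiles at once.

Such a bound is derived here. In coordinates that move with the fluid, the mode
leaves the field in place and shifts, tilts and bends each neutrino path. The
shift is small compared with the width of the source. The tilt is small compared
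with the range of latitudes from which the Earth views the Sun during a year.
These two motions therefore mostly exchange one observed path for another, and
their effect can be bounded without knowing the survival probability on any
path. Only the bending samples the fine structure of the field, and for the
$\ell=m=2$ mode it is less than 2\% of the displacement.

\section{Review of Past Limits}

The first Super-Kamiokande search was sensitive to amplitudes above 10\%
\cite{Yoo}. SNO found an amplitude of $(1.3\pm1.6)\%$ at 9.43 y$^{-1}$, in data
that overlap the years 1996--2001 only in part \cite{SNO}. The best general limit
is now 5.1\% at the 95\% confidence level (CL), for frequencies below
0.15 d$^{-1}$ and for a signal that lasts through the 22 years \cite{SK24}.
Reanalyses agree that peak A is not significant in the full record
\cite{PD,Ren}. The most recent finds weak evidence for it before 2001 and none in
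the last phase of the experiment \cite{Ren}.

On the theoretical side, Chauhan and Pulido \cite{CP} worked out the
sterile-neutrino model in the Landau-Zener approximation. They used two radial
field profiles, confined to $r\ge0.65R_\odot$ and peaking at up to 300 kG, with a
moment of $10^{-12}\mu_B$. Only the mass eigenstate $\nu_1$ is converted. Raising
the field from zero changes the Super-Kamiokande rate by up to 15\%, and this was
taken in Ref.~\cite{CS} to show that 7\% can be accommodated. Later papers on
r modes dealt with their frequencies and with the conditions for RSFP
\cite{Stur}. Profile calculations also exist for three active neutrinos
\cite{BV}, and the effect of g modes on neutrino production has been computed
\cite{Hatta}. We know of no earlier bound that relates the neutrino modulation to
the amplitude of an r mode.

That amplitude is now constrained. Solar r modes were discovered in 2018
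\cite{Lop}. Liang et al.\ \cite{Liang} measured them from May 1996 to April 2017,
an interval that includes the data of Ref.~\cite{CS}. They found the $\ell=m$
modes with $3\le m\le15$ but not that with $m=2$, and concluded that its rms
velocity at the equator is below about 0.5 m\,s$^{-1}$.

Two ingredients of our argument are old. That the tilt of the solar axis sweeps
the neutrino beam across the field was pointed out by Voloshin, Vysotsky and Okun
\cite{VVO}. The labeling of a ray by its intersections with two surfaces comes
from geometrical optics.

\section{The r Mode in the Neutrino Context}
\label{sec:model}

We work in the frame rotating with the Sun, in units $\hbar=c=R_\odot=1$. The
unit vector $\bm n$ toward the Earth has longitude $\lambda$ and latitude
$\beta$, with $|\beta|\le\beta_0=7.25^\circ$. A neutrino leaves along a ray
$\bm x=\bm b+s\bm n$, where $\bm b\perp\bm n$, and reaches radius $r$ at
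$s=(r^2-b^2)^{1/2}$. Our assumptions are the following.

{\it Source.} Each mass eigenstate $\nu_i$ is emitted incoherently, with a
spherically symmetric emissivity that does not increase outward and vanishes for
$r>0.2$. Its normalized projection along $\bm n$ is $f(b)$, which is then also
nonincreasing.

{\it Field.} Without the mode the field is $\bm B_0(\bm x)$, fixed in the rotating
frame. It vanishes outside the shell $0.65\le r\le1$, as in Ref.~\cite{CP}, and
$|\bm B_0|\le B_{\max}$. Its form is otherwise arbitrary.

{\it Propagation.} Transitions between the active eigenstates are neglected in the
shell, as usual. Each $\nu_i$ evolves together with any number of sterile
partners under
\begin{equation}
H=H_0(r)+MB_++M^\dagger B_+^*,\qquad B_+=\bm B\cdot(\bm e_1+i\bm e_2).
\label{eq:H}
\end{equation}
Here $\bm e_1,\bm e_2$ are orthonormal vectors transverse to the ray. The mass and
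matter term $H_0$ conserves helicity and does not mix $\nu_i$ with the sterile
states. The moment matrix $M$ takes left-handed to right-handed states. If $\mu$
is its largest singular value, the magnetic term has norm $\mu|B_+|$. We write
$\kappa$ for an upper bound on $\|H\|$ in the shell. The survival probability $T$
of $\nu_i$ does not depend on the orientation of $\bm e_1,\bm e_2$ about the ray.

{\it Mode.} At phase $\psi=2\pi\nu_rt$ the mode has a smooth displacement field
$\bm\xi(\bm x)$ that is toroidal, so that $\bm x\cdot\bm\xi=\nabla\cdot\bm\xi=0$.
The displacement of the fluid is the map $\chi$ obtained by integrating
$d\bm x/d\tau=\bm\xi(\bm x)$ from $\tau=0$ to 1. This map takes each sphere to
itself and preserves area on it, so $H_0$ is unchanged. The field is frozen into
the fluid:
\begin{equation}
\bm B_\psi(\chi(\bm x))=\nabla\chi(\bm x)\,\bm B_0(\bm x).
\label{eq:frozen}
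\end{equation}

Let $T_\psi$ and $T_0$ be the survival probabilities with and without the mode.
The event rate, divided by its observed mean, is
\begin{equation}
F(\lambda,\beta,\psi)={\rm const}+w\int d^2b\,f(b)\,T_\psi ,
\label{eq:F}
\end{equation}
where $w$ is the rate that the convertible neutrinos would give with no
conversion. In a real detector the last term is a sum over energies and
eigenstates, with positive weights that add up to $w$. Our bounds hold term by
term, so one term is enough.

The Earth's longitude is $\lambda=-2\pi\nu_st$, where $\nu_s$ is the synodic
rotation frequency. A term of $F$ with phase $\psi+k\lambda$ therefore appears at
frequency $|\nu_r-k\nu_s|$. For the values $\nu_r=9.47$ y$^{-1}$ and
$\nu_s=13.20$ y$^{-1}$ of Ref.~\cite{CS}, peak A is the term $k=0$ and peak B is
the term $k=4$. We define the amplitude of such a term by
\begin{equation}
A_k=\max_\gamma\,\langle hF\rangle,\qquad h=2\cos(\psi+k\lambda-\gamma).
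\label{eq:A}
\end{equation}
The average is uniform in $\psi$, and uniform in $\bm n$ over the belt
$|\beta|\le\beta_0$. Thus $\bm n$ has density $g=1/(4\pi\sin\beta_0)$ in the belt
and $g=0$ outside it.

For a sinusoid whose amplitude and phase are steady through the year,
Eq.~(\ref{eq:A}) returns that amplitude. This is the signal fitted in
Refs.~\cite{SK24,CS}. For other signals the average over the belt gives the
seasons unequal weights, and the case of equal weights is treated in
Appendix~\ref{app:season}.

\section{Bound for a General Toroidal Flow}
\label{sec:general}

Label each ray by the points $\bm p$ and $\bm q$ at which it crosses, going
outward, the spheres of radii $r_p=0.70$ and $r_q=0.95$. Let $s_p$ and $s_q$ be the
values of $s$ there. The ray meets the two normals at angles with cosines
$s_p/r_p$ and $s_q/r_q$, so the measure on rays is
\begin{equation}
d^2b\,d\Omega_n=J(b)\,dS_p\,dS_q,\qquad
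J=\frac{s_ps_q}{r_pr_q(s_q-s_p)^2},
\label{eq:J}
\end{equation}
where $dS$ denotes area. Equation~(\ref{eq:A}) becomes
\begin{equation}
A_k=w\max_\gamma\Big\langle\int WT_\psi\,dS_p\,dS_q\Big\rangle_\psi,
\qquad W=hgfJ .
\label{eq:AW}
\end{equation}

Now let $\bm p$ and $\bm q$ move with the flow $d\bm x/d\tau=\bm\xi$, and let the
ray remain the straight line through them. A dot will denote $d/d\tau$ under this
motion. At $\tau=1$ we obtain a map of rays,
$\Phi(\bm p,\bm q)=(\chi(\bm p),\chi(\bm q))$. The motion preserves $dS_p\,dS_q$,
because the flow preserves area on each sphere.

We shall compare an observed ray $\Lambda$ in the displaced field with the ray
$\Lambda'=\Phi^{-1}\Lambda$ in the undisplaced field. Let $\bm x(r)$ and $\bm y(r)$
be their points at radius $r$. Let $\bm c(r)=\chi^{-1}(\bm x(r))$ be the original
position of the fluid that the neutrino meets. We suppose the flow small enough
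that $\Lambda'$ still crosses the whole shell. Four numbers, which depend on the
flow but not on the field, describe the comparison:
\begin{itemize}
\item $\eta$ bounds the bending, $|\bm c(r)-\bm y(r)|$;
\item $L$ bounds the lengths of the two rays in the shell;
\item $\Delta L(b)$ bounds the difference of these lengths;
\item $\epsilon$ bounds the strain, in the sense that transverse axes $\bm e_1',\bm e_2'$
can be chosen on $\Lambda'$ so that, for every vector $\bm V$ at every $\bm c(r)$,
\begin{equation}
\big|(\nabla\chi\,\bm V)\cdot(\bm e_1+i\bm e_2)-\bm V\cdot(\bm e_1'+i\bm e_2')\big|
\le\epsilon|\bm V| .
\label{eq:eps}
\end{equation}
\end{itemize}
The roughness of the field enters through one further number. Let
$\delta B(\bm y)$ be the supremum of $|\bm B_0(\bm c)-\bm B_0(\bm y)|$ over
points $\bm c$ on the same sphere as $\bm y$ and within distance $\eta$ of it. We
define $D$ as the supremum over rays of $L^{-1}\int\delta B\,ds$.

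The general result is
\begin{equation}
A_k\le w\Big\{K+\frac4\pi\Big[\mu L(\epsilon B_{\max}+D)
+\kappa\langle\Delta L\rangle\Big]\Big\},
\label{eq:main}
\end{equation}
where $\langle\Delta L\rangle=\int f\,\Delta L\,d^2b$ and
\begin{equation}
K=\frac12\max_\gamma\Big\langle\int|\dot W|\,dS_p\,dS_q\Big\rangle_\psi .
\label{eq:K}
\end{equation}
In $\dot W$ the steps of $g$ give delta functions. The constant $K$ involves
neither the field nor the neutrino Hamiltonian.

To prove Eq.~(\ref{eq:main}), write $T_\psi(\Lambda)=T_0(\Lambda')+\delta T$ in
Eq.~(\ref{eq:AW}). We take the two parts in turn, omitting $dS_p\,dS_q$ from the
integrals.

Since $\Phi$ preserves the measure, the first part is
$\langle\int(W\circ\Phi)T_0\rangle_\psi$. We may subtract
$\langle\int WT_0\rangle_\psi$, which vanishes because $T_0$ is independent of $\psi$
and $\langle h\rangle_\psi=0$. We may then replace $T_0$ by $T_0-\frac12$, because
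$\int(W\circ\Phi-W)=0$. As $|T_0-\frac12|\le\frac12$, the first part is at most
\begin{equation}
\frac12\Big\langle\int|W\circ\Phi-W|\Big\rangle_\psi\le K .
\end{equation}
The last step follows on writing $W\circ\Phi-W$ as the integral of $\dot W$ along
the motion and using the invariance of the measure at each $\tau$.

For the second part, use $r$ as the evolution variable on both rays. The
generators are $H\,ds/dr$ and $H'\,ds'/dr$, and they give unitary operators $U$ and
$U'$. A probability evaluated in two unit vectors differs by no more than the
distance between the vectors. Duhamel's formula then gives
\begin{equation}
|\delta T|\le\|U-U'\|\le\int\|H-H'\|\,ds'
+\kappa\int\Big|\frac{ds}{dr}-\frac{ds'}{dr}\Big|\,dr .
\label{eq:duh}
\end{equation}
The term $H_0(r)$ cancels in $H-H'$. By Eqs.~(\ref{eq:H}), (\ref{eq:frozen}) and
(\ref{eq:eps}),
\begin{equation}
\|H-H'\|\le\mu\big[\epsilon B_{\max}+|\bm B_0(\bm c)-\bm B_0(\bm y)|\big],
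\end{equation}
so the first integral in Eq.~(\ref{eq:duh}) is at most $\mu L(\epsilon B_{\max}+D)$.
Since $ds/dr=r(r^2-b^2)^{-1/2}$ increases with $b$ at every $r$, the second
integral equals the difference of the path lengths. Multiplying by $|W|$ and using
$\langle|h|\rangle_\psi=4/\pi$ completes the proof. No adiabatic, Landau-Zener or
perturbative approximation has been made in the spin-flavor evolution.

\section{Application to the Super-Kamiokande Peaks}
\label{sec:appl}

In a uniformly rotating, nearly adiabatic region the $\ell=m$ r mode is toroidal
and its amplitude varies as $r^m$ \cite{Provost}. For $m=2$ it can be written
\begin{equation}
\bm\xi(\bm x)=\xi_0\,\bm x\times C\bm x,\qquad
C=\begin{pmatrix}\cos\psi&-\sin\psi&0\\-\sin\psi&-\cos\psi&0\\0&0&0\end{pmatrix}.
\label{eq:mode}
\end{equation}
The peak velocity at the surface is $v_0=2\pi\nu_r\xi_0$.

For the source we take $\langle1/r\rangle\le28$ and $\langle b\rangle\le0.05$. The
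standard $^8$B emissivity \cite{BPB} is close to a Gaussian whose production per
unit radius peaks at $r=0.045$, for which the two averages are 25 and 0.040. The
margins allow for the variation of the matter mixing angle across the source.
Appendix~\ref{app:const} shows that, for $\xi_0\le0.01$ and $k=0$ or 4, one may then
take
\begin{equation}
\begin{gathered}
K\le14.5\,\xi_0,\qquad\eta=0.019\,\xi_0,\qquad\epsilon=1.25\,\xi_0,\\
L=0.363,\qquad\langle\Delta L\rangle\le0.023\,\xi_0 .
\end{gathered}
\label{eq:const}
\end{equation}

Write $\mu=\mu_{12}\times10^{-12}\mu_B$. In our units
$\mu B=2.04\times10^{-2}\mu_{12}(B/{\rm kG})$. Our reference values are
$\mu_{12}=1$ and $B_{\max}=300$ kG. The first is the moment of $\nu_1$ when the
$\nu_e$--sterile moment is at the red-giant limit of $1.2\times10^{-12}\mu_B$
\cite{CR}. The second is the helioseismic limit at the base of the convection zone
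\cite{Antia}, and we allow it throughout the shell.

The matter potential in the shell is below 80. So is $|\Delta m^2|/2E$, provided
$E\ge4.5$ MeV and $|\Delta m^2|\le2\times10^{-7}$ eV$^2$, ten times the splitting
proposed. We therefore set $\kappa=100$, and Eq.~(\ref{eq:main}) becomes
\begin{equation}
A_{0,4}\le w\Big[\Big(17.5+3.6\,\mu_{12}\frac{B_{\max}}{300\ {\rm kG}}\Big)\xi_0
+0.0095\,\mu_{12}\frac{D}{\rm kG}\Big].
\label{eq:num}
\end{equation}

The $\nu_1$ fraction at Super-Kamiokande is $0.12\pm0.02$ at 95\% CL \cite{NPZ}, and
we take it to be at most 0.15. The elastic-scattering cross section of $\nu_1$ is
0.74 times that of $\nu_e$. The observed rate is $2.35/5.25=0.448$ of the
unoscillated rate \cite{SK24}. Hence $w\le0.25$ in the model of Refs.~\cite{CS,CP}.
If every eigenstate has sterile partners, $w$ is the ratio of the standard
prediction to the observed rate, which is below 1.1.

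The rms limit of Ref.~\cite{Liang} corresponds to a peak velocity of
0.71 m\,s$^{-1}$ for a flow independent of depth. We adopt $v_0=0.8$ m\,s$^{-1}$ to
allow for the decline of $r^2$ over the depths sampled. The displacement is then
426 km, or $\xi_0=6.13\times10^{-4}$, and the bending is $\eta=8.1$ km. For the
proposed model we obtain
\begin{equation}
A_{0,4}\le0.33\%+0.24\%\,\frac{D}{\rm kG}.
\label{eq:final}
\end{equation}
An amplitude of 7\% thus requires $D>27$ kG. On average along some ray, the field
would have to differ by that much between points 8 km apart.

For the large-scale structures invoked in Ref.~\cite{CS}, $D$ is far smaller. The
steepest radial gradient in the profiles of Ref.~\cite{CP} is 14.4 G\,km$^{-1}$. Any
field whose horizontal gradient is no larger has $D\le0.12$ kG.

For a turbulent field we can give only an estimate, which is not part of the
proof. A Kolmogorov cascade that dissipates power $Q$ per unit mass has
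$\delta B\sim(4\pi\rho)^{1/2}(Q\eta)^{1/3}$. If the whole solar luminosity is
dissipated in the convection zone, $Q\approx80$ erg\,g$^{-1}$\,s$^{-1}$. With
$\rho\le0.2$ g\,cm$^{-3}$ this gives $D$ below about 0.7 kG. On the same scaling,
27 kG would take nearly $10^5$ solar luminosities. Table~\ref{tab:1} lists the
bounds for these two values of $D$.

\begin{table}
\caption{Upper bounds on the r-mode amplitudes $A_0$ and $A_4$ at Super-Kamiokande,
from Eq.~(\ref{eq:num}) with $v_0=0.8$ m\,s$^{-1}$, $\mu_{12}=1$ and
$B_{\max}=300$ kG. The reported amplitude of peak A is 7\% \cite{CS}, and the
experimental limit is 5.1\% \cite{SK24}.\label{tab:1}}
\begin{center}
\begin{tabular}{lccc}
\hline
States converted & $w$ & $D\le0.12$ kG & $D\le0.7$ kG\\
\hline
$\nu_1$ only & 0.25 & 0.36\% & 0.50\%\\
all eigenstates & 1.1 & 1.6\% & 2.2\%\\
\hline
\end{tabular}
\end{center}
\end{table}

\section{Bound for the Rotational Peak}

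Peak C does not involve the mode, so Eq.~(\ref{eq:main}) does not apply to it. It
can be bounded instead by the magnetic energy in the shell,
${\cal E}=\int B^2dV/8\pi$.

In Eq.~(\ref{eq:H}) only the magnetic term moves amplitude out of $\nu_i$. The norm
of the component orthogonal to $\nu_i$ therefore grows at a rate of at most $\mu B$.
This gives a single-ray bound of a familiar kind \cite{Akh}, to which we apply the
Cauchy-Schwarz inequality:
\begin{equation}
1-T\le\mu^2\Big(\int B\,ds\Big)^2
\le\mu^2\int_{0.65}^1\frac{dr}{r^2-b^2}\int_{0.65}^1B^2r^2\,dr .
\end{equation}
The first integral on the right is below 0.58 for $b\le0.2$.

Fix $b$, and average the second integral over the direction of $\bm b$ and over all
$\bm n$. The point at radius $r$ is then uniform on its sphere, so the average is
$2{\cal E}$. The belt is a fraction $\sin\beta_0$ of all directions and the integrand
is nonnegative. The average over the belt is thus at most $2{\cal E}/\sin\beta_0$.

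For any $h$ with $|h|\le2$ and zero mean we have
$\langle hF\rangle\le2w\langle1-T\rangle$. Every spectral line therefore has amplitude
\begin{equation}
A\le18.4\,w\mu^2{\cal E}
\le2.9\%\;\mu_{12}^2\,\frac{w}{0.25}\,\frac{\cal E}{5\times10^{39}\ {\rm erg}} .
\label{eq:energy}
\end{equation}
This holds whatever the values of $D$, $B_{\max}$ and $\kappa$.

In the likelihood analysis of Ref.~\cite{CS} the power of a line is approximately
proportional to $A^2(\sin u/u)^2$, where $u=\pi\nu\times5.07$ d. Scaling from peak A
gives amplitudes of about 13\% for B and 10\% for C. For $\mu_{12}=1$, peak C then
needs ${\cal E}$ of at least $1.7\times10^{40}$ erg. This is about three times the
$5\times10^{39}$ erg estimated for the entire dynamo field \cite{Spada}. Since that
estimate is only good to an order of magnitude, the proposed explanation of peak C
is disfavored but not excluded.

\section{Discussion of the Assumptions}

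The helioseismic limit is an average over 21 years. If all the allowed power of
the mode had been concentrated in 1996--2001, $v_0$ could have been about twice as
large, which would double the first term of Eq.~(\ref{eq:final}) and the distance
$\eta$. The margin is much greater than this. For fields with the gradient quoted
above, Eq.~(\ref{eq:num}) gives less than 5.8\% even at $\xi_0=0.01$, where
$v_0=13$ m\,s$^{-1}$. The first term is also insensitive to the magnetic moment. In
the proposed model $\mu_{12}=5$ raises it only to 0.55\%, while the second term
grows in proportion to $\mu$.

A signal concentrated near the two dates of extreme heliographic latitude receives
little weight in Eq.~(\ref{eq:A}). No such signal was claimed, but it can be bounded
too. Appendix~\ref{app:season} shows that equal weighting of the seasons adds at
most $2.5\,w\,\xi_0^{1/2}$, which raises the bound of 0.50\% to 2.1\%.

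We have used the mode of a uniformly rotating Sun, since that is the mode whose
frequency was matched to the data. Differential rotation and viscosity alter the
eigenfunctions \cite{BG}. For any other toroidal eigenfunction Eq.~(\ref{eq:main})
remains valid, but its constants must be recomputed. Our numbers do not cover modes
confined beneath the convection zone, which have also been proposed \cite{Stur} and
to which the velocity limit does not apply. We have not examined the periodicities
reported in the Cl and Ga data.

\section{Significance for Neutrino Physics}

The 15\% found in Ref.~\cite{CP} is the difference between a Sun with a strong field
and a Sun with none. An r mode does not produce that difference, for it moves the
field by only a few hundred kilometers. The mean conversion of $\nu_1$ may be large
while the modulation at the mode frequency stays below one percent. Extra sterile
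states or a retuned resonance cannot change this, since they enter
Eq.~(\ref{eq:main}) only through $w$, $\mu$ and $\kappa$.

The statistical argument for variability is affected as well. A modulation of 0.5\%
would add only $11.51\times(0.5/7)^2=0.06$ to the expected power of peak A. The
proposed model therefore predicts almost the same power at this frequency as a
constant flux does. The combined chance probability of 0.0017 quoted in
Ref.~\cite{CS} rests on both the r-mode bands and the rotational bands. Only the
rotational part, for which 0.015 was quoted, can still count in favor of the model.

\section{Predictions and Conclusions}

We have bounded the modulation of the solar neutrino flux by a toroidal flow acting
on an arbitrary frozen-in magnetic field. For the $\ell=m=2$ r mode at its
helioseismic limit, and under the assumptions of Sec.~\ref{sec:model}, the
sterile-neutrino model of Refs.~\cite{CS,CP} gives at most 0.36\% for large-scale
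fields. It gives at most 0.5\% if the field is as rough as our estimate for
turbulence. These values are ten or more times smaller than the limit from 22 years
of data. Unlike that limit they are specific to this mechanism, but they apply to a
single solar cycle.

The bound also predicts the outcome of future searches. The existing
Super-Kamiokande series has 1343 bins with a fractional scatter of 0.21 \cite{SK24}.
The error on an amplitude at a fixed frequency is therefore about
$0.21(2/1343)^{1/2}=0.8\%$, which exceeds our ceiling. Detecting the largest allowed
signal at three standard deviations would take about twenty times that exposure. If
a steady line of one percent or more is found near 9.4 or 43.5 y$^{-1}$ while the
mode remains below its present limit, it will need a different explanation.

\appendix

\section{Calculation of the Constants}
\label{app:const}

We derive Eq.~(\ref{eq:const}), assuming $\xi_0\le0.01$. Note that $r_pr_q=0.665$
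and $r_p+r_q=1.65$. Since $\|C\|=1$, Eq.~(\ref{eq:mode}) gives
$|\bm\xi(\bm x)|\le\xi_0|\bm x|^2$ and $\|\nabla\bm\xi(\bm x)\|\le2\xi_0|\bm x|$.
With $\phi=\psi+2\lambda$, and with northward and eastward unit vectors
$\bm e_\beta$ and $\bm e_\lambda$,
\begin{equation}
\bm\xi(\bm n)=\xi_0\cos\beta\,(-\sin\phi\;\bm e_\beta+\sin\beta\cos\phi\;\bm e_\lambda).
\label{eq:xin}
\end{equation}

\subsection{Motion of a ray}

The ray moves with the velocity $\bm u(s)$ that is linear in $s$ and equals
$\bm\xi$ at $s_p$ and $s_q$. Because $\bm\xi$ is quadratic,
\begin{equation}
\bm u(s)=\bm\xi(\bm b+s\bm n)-(s-s_p)(s-s_q)\,\bm\xi(\bm n).
\label{eq:u}
\end{equation}
Let $P$ project onto the plane transverse to $\bm n$. Then
$\dot b=\hat{\bm b}\cdot\bm u(0)$ and $\dot{\bm n}=P\,d\bm u/ds$, that is,
\begin{align}
\dot b&=\hat{\bm b}\cdot[\bm\xi(\bm b)-s_ps_q\,\bm\xi(\bm n)],\label{eq:bdot}\\
\dot{\bm n}&=(s_p+s_q)\,\bm\xi(\bm n)+\xi_0P(\bm b\times C\bm n+\bm n\times C\bm b).
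\label{eq:ndot}
\end{align}
It follows that
$|\dot b|\le\xi_0(b^2+s_ps_q)=\xi_0\,\bm p\cdot\bm q\le0.665\,\xi_0$. All the rays
between $\Lambda'$ and $\Lambda$ therefore have $b\le0.2067$, and on them
$ds/dr=r/s\le1.055$ in the shell.

The path length $(1-b^2)^{1/2}-(0.65^2-b^2)^{1/2}$ is below 0.363, and its derivative
with respect to $b$ is below $0.601\,b$. Hence we may take
$\Delta L=0.4\,(b+0.007)\,\xi_0$, so that $\langle\Delta L\rangle\le0.023\,\xi_0$.

\subsection{Bending}

Follow the point $\bm y$ of the moving ray that stays at radius $r$. Its velocity is
$\bm u+\sigma\bm n$, with $\sigma$ fixed by $\dot{\bm y}\cdot\bm y=0$. Put
$\bm a=(s-s_p)(s-s_q)\bm\xi(\bm n)$, which is perpendicular to $\bm n$. Then
Eq.~(\ref{eq:u}) gives $\sigma=\bm a\cdot\bm b/s$, and
\begin{equation}
|\dot{\bm y}-\bm\xi(\bm y)|\le|\bm a|\,\frac rs
\le1.055^3\,|(r-r_p)(r-r_q)|\,\xi_0\le\frac{1.055^3}{64}\,\xi_0<0.0184\,\xi_0 .
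\end{equation}
A fluid element obeys $\dot{\bm c}=\bm\xi(\bm c)$. Take the one that coincides with
$\bm y$ at $\tau=1$. The separation changes at a rate of at most
$2\xi_0|\bm c-\bm y|+0.0184\,\xi_0$. By Gronwall's inequality it stays below
$0.0092\,(e^{2\xi_0}-1)<0.019\,\xi_0$ for $0\le\tau\le1$.

\subsection{Strain}

Let $\bar{\bm x}=(\bm p+\bm q)/2$ and $G=\nabla\bm\xi(\bar{\bm x})$.
Equation~(\ref{eq:ndot}) states that $\dot{\bm n}=PG\bm n$. Rotate the axes
$\bm e_1,\bm e_2,\bm n$ with the antisymmetric generator $\Omega$ for which
$\Omega\bm n=PG\bm n$ and $P\Omega P$ is the antisymmetric part of $PGP$. Then
$P(G-\Omega)$ is the symmetric part of $PGP$. In
\[
G\bm V=\xi_0(\bm V\times C\bar{\bm x}+\bar{\bm x}\times C\bm V)
\]
the first term is an antisymmetric operator. Hence
$\|P(G-\Omega)\|\le\xi_0|\bar{\bm x}|\le0.825\,\xi_0$.

A vector frozen into the fluid at $\bm c$ obeys $\dot{\bm V}=\nabla\bm\xi(\bm c)\bm V$.
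Its transverse components in the rotating axes change at the rate
$P(\nabla\bm\xi(\bm c)-\Omega)\bm V$. Now $\nabla\bm\xi$ is linear in position, and
$|\bm c-\bar{\bm x}|\le1.055\times0.175+\eta<0.19$. The rate is therefore at most
$(0.38+0.825)\,\xi_0|\bm V|$. Since $|\bm V|$ grows by no more than a factor
$e^{2\xi_0}$, Eq.~(\ref{eq:eps}) holds with $\epsilon=1.25\,\xi_0$.

\subsection{The constant $K$}

For $k\ne2$ the angles $\psi+k\lambda$ and $\phi$ are independent and uniform. Thus
$\langle|h|\rangle=4/\pi$ and
$\langle|h\sin\phi|\rangle=\langle|h\cos\phi|\rangle=8/\pi^2$. The same averages hold
with $\partial h/\partial\psi$ in place of $h$. Over the belt
$\langle|\sin\beta|\rangle=0.0631$. From Eqs.~(\ref{eq:xin}) and (\ref{eq:ndot}),
\begin{equation}
|\dot\beta|\le\xi_0(1.65|\sin\phi|+2b),\qquad
|\dot\lambda|\le\xi_0(1.65|\sin\beta\cos\phi|+2.02\,b).
\label{eq:ang}
\end{equation}
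Because $f$ is nonincreasing, integration by parts gives
\begin{equation}
\int|f'|\,d^2b=2\pi\int_0^\infty f\,db=\frac\pi2\Big\langle\frac1r\Big\rangle,\qquad
\int b^2|f'|\,d^2b=3\langle b\rangle .
\end{equation}
We now bound the four contributions to $2K/\xi_0$ that come from differentiating the
factors of $W=hgfJ$.

For $f$ we use Eq.~(\ref{eq:bdot}). The mean of $|\hat{\bm b}\cdot\bm\xi(\bm n)|$ over
the direction of $\bm b$ is $(2/\pi)|\bm\xi(\bm n)|$, and
$|\bm\xi(\bm n)|\le\xi_0(|\sin\phi|+|\sin\beta\cos\phi|)$. The contribution is at most
\[
0.665\Big\langle\frac1r\Big\rangle\frac8{\pi^2}(1.0631)+\frac4\pi\,3\langle b\rangle\le16.24 .
\]

For $J$, Eq.~(\ref{eq:J}) gives $|J'/J|=b\,(1/s_p+1/s_q)^2\le6.6\,b$ when $b\le0.2$.
The contribution is at most
\[
\frac4\pi\times6.6\times0.665\,\langle b\rangle\le0.28 .
\]

For $g$, the two edges of the belt have total length $4\pi\cos\beta_0$ and the step
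is $1/(4\pi\sin\beta_0)$. By Eq.~(\ref{eq:ang}) the contribution is at most
\[
\cot\beta_0\Big(1.65\,\frac8{\pi^2}+\frac4\pi\,2\langle b\rangle\Big)\le11.52 .
\]

For $h$, with $|k|\le4$, it is at most
\[
4\Big(1.65\times0.0631\,\frac8{\pi^2}+\frac4\pi\,2.02\,\langle b\rangle\Big)\le0.86 .
\]
The sum is 28.90, so $K\le14.5\,\xi_0$.

\section{Equal Weighting of the Seasons}
\label{app:season}

With equal weights and a circular orbit, $z=\sin\beta/\sin\beta_0$ has density
$\pi^{-1}(1-z^2)^{-1/2}$. Truncate this density at the height $1/(\pi\sin\delta)$,
where $0<\delta\le1$. The part removed has weight
$(2/\pi)[\delta-\tan(\delta/2)]\le\delta/\pi$. Since
$|\langle hT_\psi\rangle_\psi|\le2/\pi$, it contributes at most $2\delta/\pi^2$ to
$A_k/w$.

The proof in Sec.~\ref{sec:general} applies unchanged to the truncated density, whose
total variation is $(4/\sin\delta-2)/\pi\le4/(\pi\delta)$. By Eq.~(\ref{eq:ang}),
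$\langle|h\dot z|\rangle\le11.7\,\xi_0$ at every latitude. The contribution 11.52 to
$2K/\xi_0$ is therefore replaced by $11.7\times4/(\pi\delta)$. The mean of
$|\sin\beta|$ is now at most 0.081, which raises the other contributions by less than
0.4 in all, less than the 11.52 removed. The bound on $A_k/w$ thus increases by at
most
\[
\frac2\pi\Big(\frac\delta\pi+\frac{11.7\,\xi_0}{\delta}\Big).
\]
For $\delta=(11.7\pi\xi_0)^{1/2}$ this is less than $2.5\,\xi_0^{1/2}$.

\begin{thebibliography}{99}
\bibitem{SK24} K.~Abe et al.\ (Super-Kamiokande), {\sl Phys.\ Rev.\ Lett.} {\bf 132},
241803 (2024), arXiv:2311.01159.
\bibitem{Ren} L.~Ren et al., arXiv:2607.27979.
\bibitem{CS} D.O.~Caldwell and P.A.~Sturrock, {\sl Astropart.\ Phys.} {\bf 23}, 543
(2005), hep-ph/0309191.
\bibitem{RSFP} C.-S.~Lim and W.J.~Marciano, {\sl Phys.\ Rev.\ D} {\bf 37}, 1368 (1988);
E.Kh.~Akhmedov, {\sl Phys.\ Lett.\ B} {\bf 213}, 64 (1988).
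\bibitem{Yoo} J.~Yoo et al.\ (Super-Kamiokande), {\sl Phys.\ Rev.\ D} {\bf 68}, 092002
(2003).
\bibitem{SNO} B.~Aharmim et al.\ (SNO), {\sl Phys.\ Rev.\ D} {\bf 72}, 052010 (2005).
\bibitem{PD} V.~Pasumarti and S.~Desai, {\sl Eur.\ Phys.\ J.\ C} {\bf 84}, 487 (2024).
\bibitem{CP} B.C.~Chauhan and J.~Pulido, {\sl JHEP} {\bf 06}, 008 (2004), hep-ph/0402194.
\bibitem{Stur} P.A.~Sturrock, arXiv:0802.3399 and arXiv:0810.2755; P.A.~Sturrock et al.,
{\sl Astropart.\ Phys.} {\bf 42}, 62 (2013).
\bibitem{BV} A.B.~Balantekin and C.~Volpe, {\sl Phys.\ Rev.\ D} {\bf 72}, 033008 (2005).
\bibitem{Hatta} Y.~Hatta et al., arXiv:2604.06535.
\bibitem{Lop} B.~L\"optien et al., {\sl Nature Astron.} {\bf 2}, 568 (2018).
\bibitem{Liang} Z.-C.~Liang, L.~Gizon, A.C.~Birch and T.L.~Duvall, Jr., {\sl Astron.\
Astrophys.} {\bf 626}, A3 (2019), arXiv:1812.07413.
\bibitem{VVO} M.B.~Voloshin, M.I.~Vysotsky and L.B.~Okun, {\sl Sov.\ Phys.\ JETP}
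{\bf 64}, 446 (1986).
\bibitem{Provost} J.~Provost, G.~Berthomieu and A.~Rocca, {\sl Astron.\ Astrophys.}
{\bf 94}, 126 (1981); C.~Damiani et al., arXiv:2003.05276.
\bibitem{BPB} J.N.~Bahcall, M.H.~Pinsonneault and S.~Basu, {\sl Astrophys.\ J.}
{\bf 555}, 990 (2001).
\bibitem{CR} F.~Capozzi and G.~Raffelt, {\sl Phys.\ Rev.\ D} {\bf 102}, 083007 (2020).
\bibitem{Antia} H.M.~Antia, S.M.~Chitre and M.J.~Thompson, {\sl Astron.\ Astrophys.}
{\bf 360}, 335 (2000).
\bibitem{NPZ} H.~Nunokawa, S.~Parke and R.~Zukanovich Funchal, {\sl Phys.\ Rev.\ D}
{\bf 74}, 013006 (2006).
\bibitem{Akh} See, for example, E.Kh.~Akhmedov, hep-ph/9205244.
\bibitem{Spada} F.~Spada et al., arXiv:1810.09794, and references therein.
\bibitem{BG} Y.~Bekki and L.~Gizon, arXiv:2610.39963.
\end{thebibliography}

\end{document}
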